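\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\Pc}{\mathscr{P}}
\newcommand{\Rc}{\mathscr{R}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\st}{\mathsf{s}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\title{\bf Every Gravitational Effective Action Is Equivalent to a Generalized Quasi-Topological Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in every dimension $D\geq4$, any perturbative higher derivative correction to Einstein gravity can be turned into a generalized quasi-topological gravity by a local, covariant redefinition of the metric. The correction may contain any number of covariant derivatives of the curvature. This settles a conjecture of Bueno, Cano, Moreno and Murcia.
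\end{abstract}

\section*{Introduction}

The effective action of pure gravity is a series of curvature invariants, defined up to perturbative redefinitions of the metric. It is natural to use this freedom to simplify the field equations. For static black holes the simplest theories are the \emph{generalized quasi-topological} (GQT) ones \cite{hkm17}, which include Lovelock gravity, quasi-topological gravity \cite{or10,mr10} and Einsteinian cubic gravity \cite{bc16}. In these theories the ansatz $g_{tt}g_{rr}=-1$ solves one of the two spherical field equations identically.

Bueno, Cano, Moreno and Murcia \cite{bcmm19} conjectured that every effective action is equivalent to a GQT one. Their work, completed by Bueno, Cano and Hennigar \cite{bch19}, proves this for invariants without covariant derivatives. It also covers invariants with two covariant derivatives, and those with at most eight derivatives of the metric in all. GQT densities containing covariant derivatives were later found at low orders \cite{abchl23}. To our knowledge the general case has remained open (see \cite[Section 3.3]{bch19} and the discussion of effective field theory in \cite{bch24}).

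The difficulty is one of covariance. On a spherical metric an invariant becomes a function of the radius $r$, and it is easy to split this function into a total derivative and terms proportional to the Ricci curvature. However, the splitting involves the one-form $\dd r/r$, which is not built from the curvature. Hence the new terms need not come from a redefinition of the metric.

In this paper we prove the conjecture in two steps. First, we choose coordinates on the space of radial jets in which a large class of monomials is exactly covariant. Second, we reduce every invariant to such monomials by integrating by parts. Some terms resist this reduction. We show that they are either covariant or absent, by evaluating the boundary term of the first variation formula at a horizon and at a regular center.

The paper has nine sections. Section \ref{SecNot} fixes the terminology and recalls what is known. Section \ref{SecTensor} develops the tensor calculus of the metrics under consideration, and Section \ref{SecJets} introduces our jet coordinates. Section \ref{SecVar} discusses the first variation formula. In Section \ref{SecSmall} we identify the covariant monomials. Sections \ref{SecHor} and \ref{SecCen} deal with the horizon and with the center. The conjecture is proved in Section \ref{SecMain}. In Section \ref{SecEx} we work out an example with twelve derivatives.

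\section{Notations, Conventions and GQT Densities}\label{SecNot}

In this section we state the problem and dispose of the terms of low degree in the curvature.

We fix $D\geq4$ and put $n:=D-1$, $d:=D-2$, $\mathbb{N}:=\{0,1,\ldots\}$. A \emph{covariant} is a finite linear combination, with constant coefficients, of contractions of products of the metric $g$, its inverse, and the tensors $\nabla^{j}\mathrm{Riem}$. An \emph{invariant} is a scalar covariant. It has \emph{weight} $N$ if all its terms contain $2N$ derivatives of $g$, and it is \emph{algebraic} if it contains no covariant derivatives. We denote the Weyl tensor by $W$.

A covariant is \emph{of Ricci type} if it can be written so that every term has a factor $\nabla^{j}\mathrm{Ric}$. This property is preserved by $\nabla$, by contractions, and by products with other covariants. Up to a divergence, an invariant of Ricci type has the form $R^{ab}Q_{ab}$, with $Q$ a symmetric covariant.

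Let $g_{S}$ be the unit round metric on $S^{d}$ and consider the \emph{single function metrics}
\begin{equation}\label{Metric}
g=-f(r)\,\dd t^{2}+\frac{\dd r^{2}}{f(r)}+r^{2}g_{S}.
\end{equation}
The value of a covariant on (\ref{Metric}) is called its \emph{restriction}. We often use the same symbol for both.

\begin{defn}[\cite{bcmm19}]
An invariant $L$ is \emph{GQT} if the Euler-Lagrange expression, with respect to $f$, of the restriction of $r^{D-2}L$ vanishes identically.
\end{defn}

\begin{rem}\label{RemOdd}
Parity odd invariants vanish on (\ref{Metric}), because every point is fixed by an orientation reversing isometry. They are therefore GQT, and we leave them out.
\end{rem}

We will use the following result.

\begin{thm}[\cite{bcmm19}, {\cite[Theorem 1]{bch19}}]\label{ThmAlg}
Every algebraic invariant is the sum of a GQT invariant and an invariant of Ricci type.
\end{thm}

It holds because all algebraic Weyl invariants of a given weight have proportional restrictions \cite{dr05}, and because in each weight $\geq2$ there is an algebraic GQT invariant which is non-zero on the Schwarzschild metric.

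The next statement is also known (see, e.g., \cite{c19}). We include a short proof.

\begin{prop}\label{PropFour}
Modulo divergences and invariants of Ricci type, every invariant is the sum of an algebraic invariant and of contractions of at least four factors $\nabla^{j}W$.
\end{prop}

\begin{proof}
Take a contraction of at most three factors $\nabla^{j}W$ containing some derivative. We show that it vanishes modulo divergences, terms of Ricci type, and terms with more curvature factors. The statement then follows by induction.

Modulo such terms, derivatives commute, and $W$ is closed, co-closed and harmonic. Two derivatives contracted with each other give zero, since integration by parts turns them into Laplacians of single factors. A derivative contracted with an index of a factor gives zero if there are at most two factors. If there are three, it can be moved, up to sign, onto either of the other two.

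Group the indices of each $W$ into its two skew pairs. Start at a derivative index and follow the contractions, entering each pair through one index and leaving through the other. This chain ends at a derivative index. If it contains one pair, move both derivatives onto the same factor; we get zero by skew-symmetry. If it contains more, the first two pairs $F,F'$ may be assumed to belong to different factors, as $W$ is trace-free. Move the first derivative onto $F'$. The Bianchi identity gives
\[
F_{ab}\nabla^{a}F'^{\,bc}=-\tfrac12F_{ab}\nabla^{c}F'^{\,ab},
\]
which shortens the chain by two pairs. Iterating, we reach a chain with at most one pair.
\end{proof}

\section{Tensor Calculus on Single Function Metrics}\label{SecTensor}

In this section we compute the restrictions of covariants. Put
\[
\delta:=r\frac{\dd}{\dd r},\quad\partial:=\delta+n,\quad U:=\frac{f}{r^{2}},\quad\psi:=\frac{1-f}{r^{2}},\quad\psi_{j}:=\delta^{j}\psi,\quad A:=\frac{f'}{2r}.
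\]
Then $A=-\psi-\frac12\psi_{1}$ and $\delta U=2A-2U$. The functions $U,\psi_{0},\psi_{1},\ldots$ are algebraically independent. Let $\Pc$ be the polynomial ring which they generate, graded by giving each of them weight one. Since $r^{D-2}\partial X=\frac{\dd}{\dd r}(r^{n}X)$, an invariant whose restriction lies in $\partial\Pc$ is GQT.

Let $u:=\dd r/r$, let $P$ be the orthogonal projector onto the $(t,r)$-plane, and put $P^{\perp}:=g-P$. Then $\langle u,u\rangle=U$ and, for every function $z$ of $r$,
\begin{equation}\label{Calculus}
\nabla z=(\delta z)u,\quad\nabla u=AP+UP^{\perp}-u\otimes u,\quad\nabla_{a}P_{bc}=P^{\perp}_{ab}u_{c}+P^{\perp}_{ac}u_{b}.
\end{equation}
In particular $\nabla^{a}(zu_{a})=\partial(Uz)$.

We need three model tensors:
\begin{itemize}
\item $\st:=DP-2g$, with eigenvalue $d$ on the $(t,r)$-plane and $-2$ on the sphere;
\item the algebraic Weyl tensor $\sw$ which acts on bivectors with eigenvalues $d$, $-1$, $2/(d-1)$, according as they have zero, one, or two legs on the sphere;
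\item the trace-free tensor $\sy_{abc}:=u_{b}(nP-g)_{ac}-u_{c}(nP-g)_{ab}$.
\end{itemize}
The sectional curvatures of (\ref{Metric}) on the three kinds of bivectors are $-f''/2$, $-A$ and $\psi$. Hence the scalar curvature is
\[
R=D(D-1)\psi+(2D-1)\psi_{1}+\psi_{2},
\]
while the trace-free Ricci tensor and $W$ are non-zero constant multiples of
\[
S:=\rho\,\st,\quad Z_{0}:=\Omega\,\sw,\qquad\text{where}\quad\rho:=\tfrac12(n\psi_{1}+\psi_{2}),\quad\Omega:=\tfrac12(\psi_{1}+\psi_{2}).
\]
The triples $(\psi,\psi_{1},\Omega)$, $(\psi,A,\Omega)$ and $(R,\rho,\Omega)$ are bases of the same vector space.

By (\ref{Calculus}), every covariant restricts to a combination of products of $u,P,g$ with coefficients in $\Pc$. In particular, an invariant of weight $N$ restricts to an element of $\Pc$ of weight $N$, and divergences are GQT. We call a tensor on (\ref{Metric}) \emph{covariant}, or \emph{of Ricci type}, if it is the restriction of such a covariant.

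We will use two uniqueness properties. A trace-free 3-tensor which is skew in its last two indices, and is built from $P$, $g$ and a single $u$, is a multiple of $\sy$. The Weyl part of a 4-tensor built from $u,P,g$ is a multiple of $\sw$. The latter holds because the Kulkarni-Nomizu product of $u\otimes u$ and $P$ is proportional to that of $P$ with itself.

To compute contractions we may assume $f>0$. Let $\mathbf{e}:=u/\sqrt{U}$, and let $\tau$ be the endomorphism with eigenvalues $0$ on $\mathbf{e}$, $d$ on $\partial_{t}$, and $-1$ on the sphere. Then $\sy_{abc}=\sqrt{U}(\mathbf{e}_{b}\tau_{ac}-\mathbf{e}_{c}\tau_{ab})$, and $\sw(\mathbf{e}\wedge\xi)=\mathbf{e}\wedge\tau\xi$. The numbers
\begin{equation}\label{Traces}
\tr\tau^{2}=d^{2}+d,\quad\tr\tau\st=d^{2}+2d,\quad\tr\tau^{3}=d^{3}-d,\quad\tr\tau^{2}\st=d^{3}-2d
\end{equation}
are all non-zero.

\begin{lem}\label{LemDiv}
Up to non-zero constants, the divergence of $z\sw$ is $(\partial z)\sy$, and the Weyl part of $\nabla(c\,\sy)$ is $\delta(Uc)\sw$.
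\end{lem}

\begin{proof}
By (\ref{Traces}), $\sw^{abcd}\sy_{bcd}=\kappa u^{a}$ with a constant $\kappa\neq0$. By (\ref{Calculus}) and uniqueness, the divergence of $z\sw$ is $(\alpha\,\delta z+\beta z)\sy$, with constants $\alpha\neq0$ and $\beta$. It vanishes for the Schwarzschild Weyl tensor, where $z$ is proportional to $r^{-n}$. So $\beta=n\alpha$. Next,
\[
\nabla_{a}(zc\,\sw^{abcd}\sy_{bcd})=\kappa\,\partial(Uzc)=\kappa Uc\,\partial z+\kappa z\,\delta(Uc).
\]
Expanding the left hand side and comparing the coefficients of $\partial z$ and $z$, we get $\langle\sw,\nabla(c\,\sy)\rangle=\kappa\,\delta(Uc)$.
\end{proof}

\begin{lem}\label{LemVec}
If $z\sw$ and $z'\sw$ are covariant, so is $zz'u$. Moreover, $\rho^{2}u$ is covariant.
\end{lem}

\begin{proof}
The vectors $\langle\nabla_{a}(z\sw),z'\sw\rangle$ and $z'\sw^{abcd}\nabla^{e}(z\sw_{ebcd})$ are non-zero multiples of $z'(\delta z)u$ and $z'(\delta z+nz)u$. Similarly, $\nabla\langle S,S\rangle$ and $S^{ab}\nabla^{c}S_{cb}$ are non-zero multiples of $\rho(\delta\rho)u$ and $\rho(\delta\rho+D\rho)u$.
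\end{proof}

\section{Adapted Jet Coordinates}\label{SecJets}

In this section we replace the higher derivatives of $\psi$ by components of covariants. Define
\[
\Omega_{0}:=\Omega,\qquad C_{m}:=\partial\Omega_{m},\qquad\Omega_{m+1}:=\delta(UC_{m}),\qquad m\geq0.
\]
By Lemma \ref{LemDiv}, the tensors $Z_{m}:=\Omega_{m}\sw$ and $Y_{m}:=C_{m}\sy$ are covariant. Since $Y_{0}$ is a multiple of the Cotton tensor, every $Y_{m}$ is of Ricci type.

Up to terms involving only lower derivatives, $2\Omega_{m}=U^{m}\psi_{2m+2}$ and $2C_{m}=U^{m}\psi_{2m+3}$. Therefore
\[
\Rc:=\Pc[U^{-1}]=\mathbb{R}[U^{\pm1},\psi,\psi_{1},\Omega_{0},C_{0},\Omega_{1},C_{1},\ldots],
\]
with independent generators. In these coordinates
\begin{equation}\label{Delta}
\begin{gathered}
\delta U=-2U+2A,\qquad\delta\psi=\psi_{1},\qquad\delta\psi_{1}=-\psi_{1}+2\Omega_{0},\\
\delta\Omega_{m}=-n\Omega_{m}+C_{m},\qquad\delta C_{m}=2C_{m}+U^{-1}\Omega_{m+1}-2AU^{-1}C_{m}.
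\end{gathered}
\end{equation}

\begin{defn}
A \emph{monomial} is a product $\mu$ of a power $U^{b}$, $b\in\mathbb{Z}$, and of $\ell$ factors among $\psi,\psi_{1},\Omega_{m},C_{m}$. Its \emph{degree} is $\ell$. If exactly $k$ of the factors are $C_{m}$'s, its \emph{defect} is $2b-k$. For $F\in\Rc$, we denote by $F^{+}$ the sum of the terms of $F$ of defect $\geq2$.
\end{defn}

Degree and defect are unchanged if we use $(\psi,A)$ or $(R,\rho)$ in place of $(\psi,\psi_{1})$. If $\mu$ has defect $e$, then (\ref{Delta}) gives
\begin{equation}\label{Lower}
\partial\mu=2(b-k)AU^{-1}\mu+(\text{terms of defect $e-1$ or $e$}).
\end{equation}

Let $\mf\subset\Rc$ be the ideal generated by the $\psi_{j}$ with $j\geq1$. It is stable under $\delta$, and it is also generated by $\rho$, the $\Omega_{m}$ and the $C_{m}$. Notice that $AF\in\mf^{4}$ implies $F\in\mf^{4}$. A contraction of at least four factors $\nabla^{j}W$ restricts to an element of $\mf^{4}$.

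From now on we fix a weight $N$ and deal with homogeneous elements.

\begin{defn}
An element of $\Rc$ is \emph{negligible} if it has the form $J+\partial X+G$, where $J,X,G\in\mf^{4}$, $J$ is an invariant of Ricci type, $X\in U\Pc$, and $G\in\mathbb{R}[R,\rho,\Omega]$.
\end{defn}

Our goal, reached in Theorem \ref{ThmNeg}, is to show that all invariants in $\mf^{4}$ are negligible.

\section{The First Variation Formula}\label{SecVar}

In this section we record the two consequences of covariance on which the proof rests.

Denote by a dot the variation with $\dot{\psi}=\varphi$ at fixed $r$, so that $\dot{U}=-\varphi$. Integrating by parts, we obtain for every $F\in\Pc$ a unique decomposition
\begin{equation}\label{FVF}
\dot{F}=E(F)\varphi+\partial\,\Xi(F),
\end{equation}
where $E(F)\in\Pc$ and $\Xi(F)$ is $\Pc$-linear in $\varphi,\delta\varphi,\ldots$ Clearly $\Xi(\partial X)=\dot{X}$.

\begin{lem}\label{LemVar}
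Let $L$ be an invariant.
\begin{enumerate}
\item If $r_{0}>0$ is a simple zero of $f$ and $\varphi(r_{0})=\varphi'(r_{0})=0$, then $\Xi(L)$ vanishes at $r_{0}$.
\item If $\psi$ and $\varphi$ are polynomials in $r^{2}$, then $E(L)=O(r^{2})$ and $\Xi(L)=O(1)$ as $r\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
The variation of the metric is
\[
\dot{g}=r^{2}\varphi\,(\dd t^{2}+f^{-2}\dd r^{2})=-\frac{\varphi}{U}P+\frac{2\varphi}{U^{2}}u\otimes u,
\]
and it preserves the volume form. Thus $\dot{L}=E^{ab}\dot{g}_{ab}+\nabla_{a}\Theta^{a}$, where $E^{ab}$ is a covariant, and $\Theta$ is a sum of contractions of covariants with the tensors $\nabla^{j}\dot{g}$ (see, e.g., \cite{iw94}). By (\ref{Calculus}), $\Theta=\theta u$ for some function $\theta$. By uniqueness, $E(L)\varphi=E^{ab}\dot{g}_{ab}$ and $\Xi(L)=U\theta$.

In case 1, the functions $\varphi/U$ and $\varphi/U^{2}$ are smooth at $r_{0}$. By (\ref{Calculus}) so is $\theta$, and $U\theta$ vanishes there.

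In case 2, $g$ and $\dot{g}$ are smooth near $r=0$ in Cartesian coordinates on $\mathbb{R}\times\mathbb{R}^{n}$, and $\dot{g}=\varphi\cdot O(r^{2})$. This gives the first estimate. The vector field $\Theta=U\theta\,r\partial_{r}$ is smooth and rotation invariant, so $U\theta$ is bounded.
\end{proof}

\section{Monomials of Small Defect}\label{SecSmall}

In this section we show that the monomials of defect $0$ and $1$ come from covariant expressions, with no correction terms.

\begin{lem}\label{LemContr}
Let $\pi$ be a product of at least two factors among $\rho,\Omega_{m},C_{m}$, exactly $k\geq1$ of which are $C_{m}$'s. If $k$ is even, then $U^{k/2}\pi$ is an invariant of Ricci type. If $k$ is odd, then $U^{(k-1)/2}\pi\,u$ is a covariant vector of Ricci type.
\end{lem}

\begin{proof}
Let $Y=c\,\sy$ and $Z=z\sw$. The trace-free parts of $Z_{bc}{}^{ef}Y_{aef}$ and $S_{a}{}^{e}Y_{ebc}$ are constant multiples of $zc\,\sy$ and $\rho c\,\sy$. Pairing with $\sy$, we see that the constants are proportional to $\tr\tau^{3}$ and $\tr\tau^{2}\st$, hence non-zero. So any factor $Z$ or $S$ can be absorbed into a factor $Y$. Moreover, by (\ref{Traces}), the contractions
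\[
Y_{abc}Y'^{\,abc},\qquad Z^{abcd}Y_{bcd},\qquad Y_{abc}S^{ac},\qquad Y^{a}{}_{ef}Y'^{\,cef}Y''_{abc}
\]
are non-zero multiples of $Ucc'$, $zc\,u$, $\rho c\,u$ and $Ucc'c''u$, respectively.

If $k$ is even, absorb all the factors $Z,S$ and contract the $Y$'s in pairs. If $k$ is odd, first form one of the three vectors above. This is possible because there are at least two factors. Absorb the other factors $Z,S$ into any $Y$, and contract the remaining $Y$'s in pairs.
\end{proof}

\begin{prop}\label{PropSmall}
Let $\mu\in\mf^{4}$ be a monomial of defect $0$ or $1$, written with $R,\rho$ in place of $\psi,\psi_{1}$. Then $\mu$ is negligible. More precisely, if $k\geq1$, then $\mu$ is an invariant of Ricci type. If $k=0$ and $\mu$ has a factor $\Omega_{m}$ with $m\geq1$, then $\mu$ is such an invariant modulo $\partial(U\Pc\cap\mf^{4})$.
\end{prop}

\begin{proof}
Let $k\geq1$. We may ignore the factors $R$, and at least four other factors are present. If $k$ is even, the defect is $0$ and Lemma \ref{LemContr} applies.

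If $k=1$, then two of the other factors are $\Omega_{m}$'s, or two are $\rho$'s. Apply Lemma \ref{LemVec} to this pair and Lemma \ref{LemContr} to the remaining factors. The scalar product of the two resulting vectors is $\mu$.

Let $k\geq3$ be odd. Select two factors $c,c'$ among the $C_{m}$'s, with tensors $Y,Y'$. Then
\[
Y_{aef}Y'_{b}{}^{ef}=2Ucc'(\tau^{2})_{ab},\qquad Y_{efa}Y'^{\,ef}{}_{b}=Ucc'\big(\tau^{2}+(\tr\tau^{2})\,\mathbf{e}\otimes\mathbf{e}\big)_{ab},
\]
and $Ucc'g$ is covariant as well. Since $d^{2}\neq1$, the span of $\tau^{2}$, $\mathbf{e}\otimes\mathbf{e}$ and $g$ contains $P^{\perp}$. So $Ucc'P^{\perp}$ is covariant. By Lemma \ref{LemContr}, the product $\pi$ of the remaining factors gives a covariant vector $V=U^{(k-3)/2}\pi\,u$. By (\ref{Calculus}),
\[
Ucc'\langle P^{\perp},\nabla V\rangle=d\,U^{(k+1)/2}cc'\pi=d\,\mu.
\]

Finally let $k=0$, so that $b=0$. Either $\mu\in\mathbb{R}[R,\rho,\Omega]$, or $\mu=\Omega_{m+1}\mu'$ for some $m\geq0$. In the second case
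\[
\partial(UC_{m}\mu')=\mu+UC_{m}\,\partial\mu'.
\]
All the monomials of the last term lie in $\mf^{4}$, have $k\geq1$, and have defect $0$ or $1$.
\end{proof}

\section{Reduction at the Horizon}\label{SecHor}

In this section we remove the terms of negative defect. The method is a form of Hermite reduction of poles (see, e.g., \cite{b05}), performed at the zeros of $U$.

\begin{prop}\label{PropHor}
If $L\in\mf^{4}$ is an invariant, then $L-L^{+}$ is negligible.
\end{prop}

\begin{proof}
Write monomials in terms of $(\psi,A)$. Let the \emph{order} of a monomial be its defect plus the exponent of $A$. By (\ref{Delta}), $\delta$ lowers the order by at most one. Give $u$ order one, and $P,g$ order zero. By (\ref{Calculus}), neither $\nabla$ nor contraction lowers the order. Hence all the terms of $L$ have order $\geq0$.

Write $L$ as a sum of terms $U^{b}\gamma(\psi,A)\pi$, with distinct pairs $(b,\pi)$, where $\pi$ is a product of $\Omega_{m}$'s and $C_{m}$'s. If such a term has defect $e=2b-k<0$, then $A$ divides $\gamma$. By (\ref{Lower}),
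\[
\partial\big(U^{b+1}(\gamma/A)\pi\big)=2(b+1-k)\,U^{b}\gamma\pi+(\text{terms of defect $e+1$ or $e+2$}).
\]
The primitive lies in $\mf^{4}$, and the right hand side has order $\geq0$. So we can remove the terms of negative defect, starting with the lowest defect, unless $k=b+1$. This exception occurs only for $(b,k)=(-1,0)$ and $(b,k)=(0,1)$. We obtain
\begin{equation}\label{Hermite}
L=\partial X+M+U^{-1}H+\sum_{m}H_{m}C_{m}.
\end{equation}
Here $H$ and the $H_{m}$ are polynomials in $\psi,A,\Omega_{0},\Omega_{1},\ldots$, all the terms of $M$ have defect $\geq0$, and $M^{+}=L^{+}$. In particular $M\in\Pc$. The elements $X$, $M$, $H$ and $H_{m}C_{m}$ lie in $\mf^{4}$.

Now let $f$ be analytic with a simple zero $r_{0}$. At $r_{0}$, induction on $m$ gives
\[
\Omega_{m}=m!\,(2A)^{m}\delta^{m}\Omega+\cdots,
\]
where the omitted terms belong to the ideal generated by the $\delta^{j}\Omega$ with $j<m$, and involve no higher derivatives. Thus $\psi>0$, $A\neq0$ and $\Omega_{0},\Omega_{1},\ldots$ are free coordinates on the space of such \emph{horizon jets}.

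Multiply (\ref{Hermite}) by $r^{n-1}$ and take the residue at $r_{0}$. Only $U^{-1}H$ can contribute, and so $H=0$. Hence $\partial X\in\Pc$. It follows that $X\in\Pc$, because $\partial$ increases the order of any pole along $U=0$.

Next, let $\varphi(r_{0})=\varphi'(r_{0})=0$. We claim that, for every polynomial $F$ in $U,\psi,A,\Omega_{m},C_{m}$ (with no negative power of $U$),
\begin{equation}\label{Boundary}
\Xi(F)=\sum_{m}\frac{\partial F}{\partial C_{m}}\dot{\Omega}_{m}\qquad\text{at }r_{0}.
\end{equation}
Indeed, the variations of $U,\psi,A,\Omega_{0}$ produce boundary terms involving only $\varphi$ and $\delta\varphi$. For any coefficient $z\in\Pc$, we also have
\begin{align*}
z\dot{C}_{m}&=\partial(z\dot{\Omega}_{m})-(\delta z)\dot{\Omega}_{m},\\
z\dot{\Omega}_{m+1}&=\partial\big(z(U\dot{C}_{m}-\varphi C_{m})\big)-(\partial z)(U\dot{C}_{m}-\varphi C_{m}).
\end{align*}
In the second line, both the boundary term and the new coefficient of $\dot{C}_{m}$ vanish at $r_{0}$. By induction, $z\dot{\Omega}_{m}$ contributes nothing at $r_{0}$, and (\ref{Boundary}) follows.

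Every $\partial M/\partial C_{m}$ is divisible by $U$, so $\Xi(M)=0$ at $r_{0}$. By Lemma \ref{LemVar} and (\ref{Hermite}),
\[
\dot{X}+\sum_{m}H_{m}\dot{\Omega}_{m}=0\qquad\text{at }r_{0}.
\]
The values $\dot{\Omega}_{m}(r_{0})$ are arbitrary. So the restriction $X_{0}$ of $X$ to horizon jets satisfies $\partial X_{0}/\partial\Omega_{m}=-H_{m}$. Where all the $\Omega_{m}$ vanish, $X_{0}$ equals $X$ evaluated at $U=0$, $\delta^{j}\Omega=0$ ($j\geq0$), which is a polynomial in $\psi,A$ divisible by $\psi_{1}^{4}$. Therefore $X_{0}$ is a polynomial in $\psi,A,\Omega_{0},\Omega_{1},\ldots$ Regarded as an element of $\Pc$, it lies in $\mf^{4}$, and $X-X_{0}\in U\Pc$.

Finally, $\partial X_{0}+\sum_{m}H_{m}C_{m}$ has defect $0$ by (\ref{Delta}). Hence all the terms of $L-L^{+}-\partial(X-X_{0})$ have defect $0$ or $1$, and Proposition \ref{PropSmall} applies.
\end{proof}

\section{Reduction at the Center}\label{SecCen}

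In this section we remove the terms of defect $\geq2$, one degree at a time. We encode differential polynomials by symmetric polynomials, as in the symbolic calculus of Gelfand and Dickey \cite{gd75}.

Fix $\ell<N$. Given $F\in\Rc$ of weight $N$, substitute $U=r^{-2}-\psi$, expand in powers of $\psi$, and take the part of degree $\ell$ in the $\psi_{j}$. Replace each product $r^{-2(N-\ell)}\psi_{j_{1}}\cdots\psi_{j_{\ell}}$ by the symmetrization of $s_{1}^{j_{1}}\cdots s_{\ell}^{j_{\ell}}$. The result is the \emph{symbol} $\sigma(F)$. We have
\[
\sigma(\partial F)=h\,\sigma(F),\qquad h:=s_{1}+\cdots+s_{\ell}-2(N-\ell)+n.
\]

\begin{defn}
A symmetric polynomial $\Phi$ is \emph{admissible} if the following holds whenever $s_{2},\ldots,s_{\ell}\in2\mathbb{N}$, $a\geq-n$ and $h(a,s_{2},\ldots,s_{\ell})=0$. The polynomial $\Phi(\,\cdot\,,s_{2},\ldots,s_{\ell})$ vanishes at $a$, and it does so at least to second order if $a\in2\mathbb{N}$.
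\end{defn}

\begin{lem}\label{LemAdm}
The symbol of an invariant is admissible.
\end{lem}

\begin{proof}
Let $L$ be an invariant. In (\ref{FVF}) put $\varphi=r^{s_{1}}$ and $\psi=\sum_{i\geq2}\lambda_{i}r^{s_{i}}$, and take the coefficient of $\lambda_{2}\cdots\lambda_{\ell}$. The coefficients of $E(L)$ and $\Xi(L)$ have the form $\eta\,r^{-n-a}$ and $\xi(s_{1})\,r^{h-n}$, where $\eta$ is a constant and $\xi$ a polynomial. Thus $\ell!\,\sigma(L)=\eta+h\,\xi$. Since $-n-a\leq0$, Lemma \ref{LemVar} gives $\eta=0$. If $a\in2\mathbb{N}$, the same lemma with $s_{1}=a$ gives $\xi(a)=0$.
\end{proof}

Assign to the variables $\psi,\psi_{1},\Omega_{m},C_{m}$ the \emph{levels} $0,\,1,\,2m+2,\,2m+3$. Introduce the nodes
\[
a_{0}:=0,\qquad a_{1}:=-1,\qquad a_{2m+2}:=2m-n,\qquad a_{2m+3}:=2m+2,
\]
and the Newton polynomials $B_{j}(s):=\prod_{i<j}(s-a_{i})$. The part linear in $\psi$ of the variable of level $j$ is $B_{j}(\delta)\psi$, up to a non-zero constant and a power of $r$. So a monomial of degree $\ell$ with levels $\nu=(\nu_{1},\ldots,\nu_{\ell})$ has as symbol a non-zero multiple of the symmetrization of
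\[
B_{\nu}:=B_{\nu_{1}}(s_{1})\cdots B_{\nu_{\ell}}(s_{\ell}).
\]
Its defect is $2(N-\ell)-\sum_{i}\max(\nu_{i}-2,0)$, and we call this number the defect of $B_{\nu}$ as well. Put $|\nu|:=\sum_{i}\nu_{i}$ and $a_{\nu}:=(a_{\nu_{1}},\ldots,a_{\nu_{\ell}})$.

The $B_{\nu}$ form a basis of the polynomial ring, and $sB_{j}=a_{j}B_{j}+B_{j+1}$. Hence those of defect $\leq1$ span an ideal $\mathfrak{a}$ of finite codimension. Those with at least four non-zero levels span an ideal $\mathfrak{b}$, which contains $\sigma(\mf^{4})$.

Call the levels of $\psi$ and the $C_{m}$ \emph{regular}, and those of $\psi_{1}$ and the $\Omega_{m}$ \emph{singular}. Regular levels have their nodes in $2\mathbb{N}$. A node repeats an earlier one only at a singular level, and in just two cases: $n$ is even and the node is in $2\mathbb{N}$, or $n$ is odd and the node is $a_{n+1}=-1$. No node occurs three times.

For a monomial $\mu$, write $F\approx\mu$ if $F$ is a non-zero multiple of $\mu$ plus monomials of larger degree, or of the same degree and larger $|\nu|$. Modulo such terms, (\ref{Delta}) shows that $\delta$ acts on $U,\psi,\psi_{1},\Omega_{m},C_{m}$ with eigenvalues $-2,0,-1,-n,2$. Also, $R\approx\psi$ and $\rho\approx\psi_{1}$.

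\begin{lem}\label{LemRes}
Let $\mu\in\mf^{4}$ be a monomial of defect $\geq2$ with at least two singular levels, and suppose that $h(a_{\nu})=0$. Then there is an invariant of Ricci type $J\in\mf^{4}$ with $J\approx\mu$.
\end{lem}

\begin{proof}
Let $\mu$ contain $U^{b}$, $p$ factors $\psi_{1}$, $q$ factors $\Omega_{m}$, and $k$ factors $C_{m}$. Then $p+q\geq2$ and $p+q+k\geq4$. The condition $h(a_{\nu})=0$ reads
\begin{equation}\label{Res}
2(k-b)=n(q-1)+p.
\end{equation}
We replace $\psi$ by $R$ and $\psi_{1}$ by $\rho$ wherever convenient.

Suppose $q\geq1$. Then $b\leq k-1$ by (\ref{Res}). Put $j:=b-\lceil k/2\rceil$, so that $1\leq j$ and $2j\leq k-2$. For two factors $c,c'$ among the $C_{m}$'s, $Ucc'$ is an invariant by Lemma \ref{LemContr}. Its Laplacian is
\[
\partial\big(U\delta(Ucc')\big)\approx U^{2}cc',
\]
the leading coefficient being $2n$. Use this for $j$ disjoint pairs. What remains of $\mu$ has $k'=k-2j\geq2$ factors $C_{m}$, the power $U^{\lceil k'/2\rceil}$, and at least four factors in $\mf$. It is of Ricci type by Proposition \ref{PropSmall}.

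Suppose $q=0$, so that $p\geq2$. For $j\geq1$, the invariant $I_{j}:=\langle\nabla^{j}R,\nabla^{j}R\rangle$ lies in $\mf^{2}$, and
\[
I_{j}\approx U^{j}\psi_{1}^{2}.
\]
Indeed, the coefficient of $U^{j}\psi_{1}^{2}$ is found by evaluating the quadratic part of $I_{j}$ at $\psi=r^{-1}$. There $R=(D-1)(D-2)r^{-1}$, and no flat space derivative $\nabla^{j}r^{-1}$ has zero norm. It follows that $\delta I_{j}\approx U^{j}\psi_{1}^{2}$ too.

Remove two factors $\psi_{1}$ from $\mu$. At least two factors in $\mf$ remain.
\begin{itemize}
\item If $k\geq2$ is even, multiply the invariant given by Lemma \ref{LemContr} for the remaining factors by $I_{b-k/2}$.
\item If $k$ is odd, contract the vector given by Lemma \ref{LemContr} with $\nabla I_{b-(k+1)/2}$.
\item If $k=0$, then $p\geq4$, and (\ref{Res}) gives $n=p+2b\geq6$. Hence $\tr\st^{p-2}=2d^{p-2}+d(-2)^{p-2}\neq0$, and we take $I_{b}\tr S^{p-2}$.
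\end{itemize}
In each case we multiply by the appropriate power of $R$.
\end{proof}

\begin{prop}\label{PropCen}
Let $\Phi\in\mathfrak{b}$ be admissible. Then there exist a symmetric $\chi\in\mathfrak{b}$ and an invariant of Ricci type $J\in\mf^{4}$, all of whose monomials have degree $\geq\ell$, such that $\Phi-\sigma(J)-h\chi\in\mathfrak{a}$.
\end{prop}

\begin{proof}
Among the $B_{\nu}\notin\mathfrak{a}$ which occur in $\Phi$, choose one with minimal $|\nu|$. We remove it, together with its permutations, by subtracting an admissible polynomial of the form $\sigma(J)$ or $h\chi$. All the other terms of this polynomial will be in $\mathfrak{a}$ or have larger $|\nu|$, so the process terminates.

If $h(a_{\nu})\neq0$, subtract a multiple of the symmetrization of $h^{2}B_{\nu}$, which is clearly admissible. If $h(a_{\nu})=0$ and at least two levels are singular, use Lemmas \ref{LemRes} and \ref{LemAdm}.

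In the remaining case, $h(a_{\nu})=0$ and we may assume that $\nu_{2},\ldots,\nu_{\ell}$ are regular. Put $s_{i}=a_{\nu_{i}}$ for $i\geq2$. This kills every $B_{\nu'}$ with $\nu'_{i}>\nu_{i}$ for some $i\geq2$, and it does not kill $B_{\nu}$. By minimality, no $B_{\nu'}\neq B_{\nu}$ with $\nu'_{i}\leq\nu_{i}$ for all $i$ occurs in $\Phi$. Therefore
\[
\Phi(s_{1},a_{\nu_{2}},\ldots,a_{\nu_{\ell}})=\alpha B_{\nu_{1}}(s_{1})+(\text{a multiple of }B_{\nu_{1}+1}(s_{1})),\qquad\alpha\neq0.
\]
The order of vanishing of this polynomial at $a_{\nu_{1}}$ is the number of earlier occurrences of that node, which is $0$ or $1$. All nodes are $\geq-n$. So admissibility forces the node to be a repeated one which is not in $2\mathbb{N}$. Hence $n$ is odd and $a_{\nu_{1}}=a_{n+1}=-1$.

For a large integer $K$, put
\[
\chi:=\frac{B_{\nu_{1}}(s_{1})}{s_{1}+1}\prod_{i\geq2}\frac{B_{K}(s_{i})}{s_{i}-a_{\nu_{i}}}\in\mathfrak{b}.
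\]
Since $h=(s_{1}+1)+\sum_{i\geq2}(s_{i}-a_{\nu_{i}})$, we have
\[
h\chi\equiv B_{\nu_{1}}(s_{1})\prod_{i\geq2}\frac{B_{K}(s_{i})}{s_{i}-a_{\nu_{i}}}\pmod{\mathfrak{a}}.
\]
For odd $n$ the regular nodes occur only once. So the right hand side is a non-zero multiple of $B_{\nu}$ plus terms with larger $|\nu|$. The symmetrization of $h\chi$ is admissible, because for odd $n$ the hyperplane $h=0$ does not meet $(2\mathbb{N})^{\ell}$. We subtract a multiple of it.
\end{proof}

We can now combine the two reductions.

\begin{thm}\label{ThmNeg}
Every invariant $L\in\mf^{4}$ is negligible.
\end{thm}

\begin{proof}
By Proposition \ref{PropHor}, $L$ differs by a negligible element from some $F=F^{+}\in\mf^{4}$. Suppose that all the monomials of $F$ have degree $\geq\ell$. They contain a positive power of $U$, so $F=0$ if $\ell\geq N$. It is thus enough to increase $\ell$ by one, assuming $\ell<N$.

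Write $F=L-J_{0}-\partial X_{0}-G$, as in the definition of negligible elements. Since $G$ has degree $N$, we get
\[
\sigma(F)=\sigma(L-J_{0})-h\,\sigma(X_{0}).
\]
By Lemma \ref{LemAdm}, Proposition \ref{PropCen} applies to $\sigma(L-J_{0})$. Hence $\sigma(F)-\sigma(J)-h\chi\in\mathfrak{a}$ for some $J$ and $\chi$ as in that proposition. Discarding terms in $\mathfrak{a}$, we may assume that $\chi=\sigma(X)$, where $X\in\mf^{4}$ is a combination of monomials of degree $\ell$ and defect $\geq2$. In particular $X\in U\Pc$.

All the monomials of $F-J-\partial X$ have degree $\geq\ell$, and its symbol is in $\mathfrak{a}$. So those of
\[
F':=(F-J-\partial X)^{+}=F-J^{+}-(\partial X)^{+}
\]
have degree $\geq\ell+1$. By Proposition \ref{PropHor}, $J^{+}$ is negligible. By (\ref{Lower}), $\partial X$ has no terms of negative defect, and so $(\partial X)^{+}$ is negligible by Proposition \ref{PropSmall}. Thus $F'$ can replace $F$.
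\end{proof}

\section{Redefinitions of the Metric}\label{SecMain}

In this section we prove the conjecture. It remains to account for the term $G$ in a negligible element. This requires some care in dimension four, where algebraic invariants are even in $\rho$.

\begin{lem}\label{LemLast}
Let $L\in\mf^{4}$ be an invariant. Modulo $\partial\Pc$, its restriction is the sum of the restrictions of an invariant of Ricci type and of an algebraic invariant.
\end{lem}

\begin{proof}
Write $L=J+\partial X+G$ by Theorem \ref{ThmNeg}. The Weyl part of the Kulkarni-Nomizu square of $S$ is a non-zero multiple of $\rho^{2}\sw$. The Weyl part of the composition of $z\sw$ and $z'\sw$ is a non-zero multiple of $zz'\sw$, because $\tr\sw^{3}=d^{3}-2d+4d/(d-1)^{2}>0$. Therefore $\Omega^{q}\rho^{2j}\sw$ is an algebraic covariant whenever $q+j\geq1$.

Consider $\Omega^{q}\rho^{p}$ with $p+q\geq4$. Then $q+\lfloor p/2\rfloor\geq2$, so $\Omega^{q}\rho^{2\lfloor p/2\rfloor}=zz'$, where $Z=z\sw$ and $Z'=z'\sw$ are algebraic covariants. If $p$ is even, $\Omega^{q}\rho^{p}$ is a multiple of $\langle Z,Z'\rangle$. If $p$ is odd and $D\geq5$, it is a multiple of $Z_{acde}Z'_{b}{}^{cde}S^{ab}$. Indeed, the two eigenvalues of $\sw_{acde}\sw_{b}{}^{cde}$ are in the ratio $d(d-1):2$, and they differ for $d>2$. This proves the lemma for $D\geq5$.

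Let $D=4$. We have to treat the part of $G$ which is odd in $\rho$. In this dimension
\begin{equation}\label{Four}
12A=2\Omega-R,\quad\delta\Omega=C_{0}-3\Omega,\quad\delta\rho=C_{0}-\rho,\quad\delta R=2C_{0}+6\rho.
\end{equation}
Put $U=A=0$ in the identity $G=L-J-\partial X$. The term $\partial X$ vanishes, as $X\in U\Pc$. By (\ref{Calculus}), so does every contraction containing a covariant derivative. What is left is an algebraic invariant, evaluated on the curvature tensor of a product of two surfaces with curvatures $-f''/2$ and $\psi$. It is symmetric in these two curvatures. Exchanging them fixes $R$ and $\Omega$ and changes the sign of $\rho$. Hence the odd part of $G$ is divisible by $A$. It is thus a combination of terms $AT$, where
\[
T=R^{i}\rho\,T_{1},\qquad T_{1}=\Omega^{q}\rho^{2j},\qquad q+2j\geq3.
\]

Since $q+j\geq2$, the vector $V:=T_{1}u$ is covariant by Lemma \ref{LemVec}. The invariants
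\[
\langle\nabla R,V\rangle=U(2C_{0}+6\rho)T_{1},\qquad S(\nabla R,V)=2U\rho\,T_{1}\,\delta R
\]
are of Ricci type. By Proposition \ref{PropSmall}, so is the product of $UC_{0}$ with three or more factors $\rho,\Omega$. Hence $U\rho T_{1}$ and $UT$ are of Ricci type, and by (\ref{Four}) so is $U\delta T$. The identity $2AT=\partial(UT)-U\delta T-UT$ concludes the proof.
\end{proof}

\begin{thm}\label{ThmMain}
In every dimension $D\geq4$, every invariant is the sum of a GQT invariant and an invariant of Ricci type.
\end{thm}

\begin{proof}
Divergences are GQT. By Proposition \ref{PropFour} and Theorem \ref{ThmAlg}, it is enough to consider a homogeneous invariant $L$ whose restriction lies in $\mf^{4}$. By Lemma \ref{LemLast}, there are an invariant $J$ of Ricci type and an algebraic invariant $L_{0}$ such that $L-J-L_{0}$ restricts to an element of $\partial\Pc$. This difference is GQT, and Theorem \ref{ThmAlg} applies to $L_{0}$.
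\end{proof}

\begin{cor}\label{CorMain}
Let $D\geq4$ and $\Lambda\in\mathbb{R}$, and let $L_{1},L_{2},\ldots$ be arbitrary invariants. There is a formal redefinition $g\mapsto g+\sum_{j\geq1}\varepsilon^{j}Q_{j}$, with symmetric covariants $Q_{j}$, which transforms the action
\[
\int\sqrt{|g|}\,\Big(R-2\Lambda+\sum_{j\geq1}\varepsilon^{j}L_{j}\Big)\qquad\text{into}\qquad\int\sqrt{|g|}\,\Big(R-2\Lambda+\sum_{j\geq1}\varepsilon^{j}\mathscr{G}_{j}\Big),
\]
where every $\mathscr{G}_{j}$ is GQT.
\end{cor}

\begin{proof}
Put $\lambda:=2\Lambda/d$. By Theorem \ref{ThmMain}, any invariant equals $R^{ab}Q_{ab}$ plus a GQT invariant, and we may treat each weight separately. We have
\[
R^{ab}Q_{ab}=(R^{ab}-\lambda g^{ab})Q_{ab}+\lambda\,Q^{a}{}_{a},
\]
and the last term has lower weight. Constants are GQT. By induction on the weight, any invariant has the form $\mathscr{G}+(R^{ab}-\lambda g^{ab})Q_{ab}$ with $\mathscr{G}$ GQT.

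Suppose that the coefficients of order $<j$ are already GQT, and write the coefficient of $\varepsilon^{j}$ in this form. Solve $\widehat{Q}_{ab}-\frac12g_{ab}\widehat{Q}^{c}{}_{c}=Q_{ab}$ and substitute $g\mapsto g+\varepsilon^{j}\widehat{Q}$. The lower orders are unchanged. The coefficient of $\varepsilon^{j}$ changes by $-(R^{ab}-\lambda g^{ab})Q_{ab}$ plus a divergence, so it becomes GQT. The higher coefficients are still invariants. The composition of these substitutions converges as a formal series.
\end{proof}

\section{An Example: A Twelve Derivative Invariant}\label{SecEx}

Let $D=4$ and consider
\[
L:=(\nabla_{e}W_{abcd}\nabla^{e}W^{abcd})^{2},
\]
which has four covariant derivatives and weight six. Put $C:=C_{0}$. From (\ref{Calculus}),
\[
W_{abcd}W^{abcd}=\tfrac43\Omega^{2},\qquad L=\tfrac{16}{9}U^{2}(C^{2}-6C\Omega+15\Omega^{2})^{2}.
\]
Write $\sim$ for equality modulo invariants of Ricci type and $\partial\Pc$. Proposition \ref{PropSmall} gives $U^{2}C^{4}\sim U^{2}C^{3}\Omega\sim0$. By (\ref{Delta}),
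\begin{align*}
\partial(U^{2}C^{2}\Omega^{2})&=-3U^{2}C^{2}\Omega^{2}+2UC\Omega_{1}\Omega^{2}+2U^{2}C^{3}\Omega,\\
\partial(U\Omega_{1}\Omega^{3})&=-11U\Omega_{1}\Omega^{3}+2A\Omega_{1}\Omega^{3}+UC_{1}\Omega^{3}+3UC\Omega_{1}\Omega^{2},\\
\partial(U^{2}C\Omega^{3})&=-8U^{2}C\Omega^{3}+2AUC\Omega^{3}+U\Omega_{1}\Omega^{3}+3U^{2}C^{2}\Omega^{2},\\
\partial(U^{2}\Omega^{4})&=-13U^{2}\Omega^{4}+4AU\Omega^{4}+4U^{2}C\Omega^{3},\\
\partial(U\Omega^{5})&=-14U\Omega^{5}+2A\Omega^{5}+5UC\Omega^{4}.
\end{align*}
The first three lines and Proposition \ref{PropSmall} show that $U^{2}C^{2}\Omega^{2}\sim U^{2}C\Omega^{3}\sim0$. Since $12A=2\Omega-R$, and $U\Omega^{4}$ and $\Omega^{5}$ are invariants, the last two lines give
\[
U^{2}\Omega^{4}\sim\tfrac{2}{39}U\Omega^{5}\sim\tfrac{1}{819}\Omega^{6}.
\]
We conclude that
\[
(\nabla_{e}W_{abcd}\nabla^{e}W^{abcd})^{2}-\tfrac{75}{364}(W_{abcd}W^{abcd})^{3}
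\]
is the sum of a GQT invariant and an invariant of Ricci type.

As a check, take $f=1-1/r$, for which $\Omega=3r^{-3}$ and $C=0$. All the primitives used above vanish at $r=1$ and decay at infinity. Accordingly, the two terms have the same integral against $r^{2}\dd r$ over $[1,\infty)$, namely $2160/91$.

\section*{Conclusions}

We have shown that the GQT invariants span all curvature invariants modulo redefinitions of the metric, in every dimension $D\geq4$ and at every derivative order. Hence any effective theory of pure gravity, with or without a cosmological constant, has a frame in which the ansatz $g_{tt}g_{rr}=-1$ identically solves the static spherical equation obtained by varying $f$. This is the conjecture of \cite{bcmm19}.

The theorem does not bound the order of the remaining equation for $f$. In particular, we do not claim that the new theory can be chosen to satisfy a Birkhoff theorem. Whether this is always possible for $D\geq5$ in the presence of covariant derivatives is a separate question, which our argument leaves open.

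\end{document}
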